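\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\QEDbox}{\hspace*{\fill}$\blacksquare$}

\begin{document}

\title{The Cost of Limiting the Number of Messages\\ in Interactive Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate region of two-terminal interactive function computation is known for each fixed number $t$ of messages. We determine, up to an absolute constant, how far it can lie from the infinite-message region. If one source takes $m$ values, then any protocol can be simulated exactly with $t$ messages at an additional rate $O(\log(1+m/t))$, all of it spent by the terminal that observes this source. The bound does not depend on the other alphabet, the source distribution, or the functions and distortion measures. It is of optimal order for all $m\ge2$ and $t\ge3$. In particular, $O(\sqrt N/\epsilon)$ messages bring the information cost of a function with $N$ input pairs within $\epsilon$ of its information complexity. The previous bound, due to Braverman and Schneider, was $(N/\epsilon)^{O(N)}$. Examples show that the dependence on $m$ is already necessary for the lossless sum-rate, and that the decay $1/t$ cannot be improved for the sum-rate-distortion function even when $m=4$.
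\end{abstract}

\section{Introduction}

Two terminals that compute a function of their sources can often lower their total rate by exchanging more messages. For some functions no finite number of messages is optimal. The single-letter characterization of Ma and Ishwar \cite{MI} describes the rates achievable with any fixed number of messages, but it does not say how much further messages could save. This paper bounds that saving and shows that the bound is of the right order.

\subsection{Problem setting}

Locations $A$ and $B$ observe $X^n$ and $Y^n$, where the pairs $(X(i),Y(i))$ are iid with pmf $p_{XY}$ on a finite set $\cX\times\cY$. They exchange $t$ block-coded messages in alternation, beginning with $A$. In the \emph{lossless} problem they must output the samplewise functions $f_A(X,Y)$ and $f_B(X,Y)$, respectively, with vanishing block error probability. In the \emph{rate-distortion} problem their expected per-sample distortions, under measures $d_A(x,y,\hat z_A)$ and $d_B(x,y,\hat z_B)$, must be at most $D_A$ and $D_B$.

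Let $R_{AB}$ and $R_{BA}$ be the total rates in the two directions. Let $\cS_t$ be the closed set of achievable pairs $(R_{AB},R_{BA})$, or of achievable tuples $(R_{AB},R_{BA},D_A,D_B)$ in the rate-distortion problem. Let $\cS_\infty$ be the closure of $\bigcup_t\cS_t$. We write $R^A_{sum,t}$ for the minimum sum-rate, at given distortion levels if there are any, and $R_{sum,\infty}$ for its limit. Our aim is to compare $\cS_t$ with $\cS_\infty$.

\subsection{Related work}

\subsubsection{Interactive source coding}
Kaspi \cite{Kaspi} treated $t$-message lossy source reproduction, and Orlitsky and Roche \cite{OR} treated function computation with two messages. Ma and Ishwar \cite{MI} obtained the region for every finite $t$ and asked for a computable characterization of $R_{sum,\infty}$. In \cite{MI2} they showed that each additional message corresponds to taking a concave envelope. They identified the limit as a least separately concave majorant, without a general rate of convergence. We use their envelope recursion.

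\subsubsection{Information complexity}
The single-letter sum-rate is the internal information cost studied in communication complexity \cite{BR}. Braverman, Garg, Pankratov, and Weinstein \cite{BGPW} proved that the $t$-message information complexity of the two-bit AND function converges at rate $\Theta(t^{-2})$. The closest earlier result, and the best general bound known to us, is due to Braverman and Schneider \cite{BS}. For a Boolean function and $N=|\cX||\cY|$, they showed that $(N/\epsilon)^{O(N)}$ messages suffice to come within $\epsilon$ of the zero-error information complexity. This established its computability. Their first open problem asks for the worst-case rate of convergence, and in particular whether the exponential dependence on $N$ is necessary.

\subsubsection{Concave envelopes and smoothing}
Separately concave functions and the associated martingales were studied by Aumann and Hart \cite{AH}. Paes Leme, Schneider, Shang, and Zheng \cite{PSSZ} classify the convergence of alternating envelopes for a welfare objective with binary types and actions. The idea of smoothing an approximate solution of a Bellman equation and correcting it to an exact supersolution comes from Krylov \cite{Krylov} and from Barles and Jakobsen \cite{BJ}. We adapt this idea to the simplex of source distributions, where the amount of smoothing must vary with the point.

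\subsection{Contributions}

We prove that any protocol can be replaced by one with $t$ messages that reproduces its transcript exactly, leaves $R_{AB}$ unchanged, and raises $R_{BA}$ by $O(\log(1+|\cY|/t))$. We also prove a matching lower bound for all $|\cY|\ge2$ and $t\ge3$ (Theorem~\ref{thm:main}).

Consequently the single-letter region of \cite{MI} with $t=O(|\cY|/\epsilon)$ is within $\epsilon$ of $\cS_\infty$, for lossless and lossy problems alike (Corollary~\ref{cor:region}). In the setting of \cite{BS}, $O(\min\{|\cX|,|\cY|\}/\epsilon)$ messages suffice, so the exponential dependence on $N$ is unnecessary (Corollary~\ref{cor:ic}). Three examples show that these estimates are sharp for the coding problem itself (Theorem~\ref{thm:sharp}).

The optimality we prove is in the worst case over problems with a given $|\cY|$. In the examples, $\cX$ depends on $m$ or $t$. We do not decide whether every \emph{fixed} problem converges as fast as $t^{-2}$.

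\emph{Notation:} Logarithms are natural and rates are in nats. We write $[m]=\{1,\dots,m\}$, $U^i=(U_1,\dots,U_i)$, and $a^+=\max\{a,0\}$. Relative entropy is $\KL$, its binary version is $\kl$, and binary entropy is $h_2$. The symbols $c,C,C',C_1$ denote positive absolute constants.

\section{Two-terminal interactive function computation}\label{sec:setup}

\subsection{Protocols and rate regions}

\begin{definition}
A \emph{$t$-message protocol} is a tuple $U=U^t$ of finite random variables such that $U_i-(X,U^{i-1})-Y$ is a Markov chain for odd $i$, and $U_i-(Y,U^{i-1})-X$ is one for even $i$. Constant messages are allowed. Its rates are
\[
I_A(U)=I(X;U|Y),\qquad I_B(U)=I(Y;U|X).
\]
\end{definition}

We regard a protocol as a family of transition kernels defined for all $x$ and $y$. Summing the odd and the even rate constraints in \cite[Theorem~1 and Section~III-B]{MI} gives the following.

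\begin{fact}\label{fact}
A point is in $\cS_t$ if and only if some $t$-message protocol $U$ has $I_A(U)\le R_{AB}$ and $I_B(U)\le R_{BA}$ and meets the fidelity requirement. In the lossless problem this is $H(f_A(X,Y)|X,U)=H(f_B(X,Y)|Y,U)=0$. In the rate-distortion problem it is the existence of decoders with $\E d_A(X,Y,g_A(X,U))\le D_A$ and $\E d_B(X,Y,g_B(Y,U))\le D_B$.
\end{fact}

\subsection{Simulation}

\begin{definition}
A protocol $V$ \emph{simulates} $U$ if $(X,Y,g(V))$ has the law of $(X,Y,U)$ for some function $g$. Let $\Delta(m,t)$ be the supremum, over all sources with $|\cY|\le m$ and all protocols $U$ of any length, of
\[
\min\{I_B(V)-I_B(U):\ V\text{ has $t$ messages, simulates }U,\text{ and }I_A(V)=I_A(U)\}.
\]
\end{definition}

A simulation meets every fidelity requirement that $U$ meets. By data processing, neither of its rates is smaller than that of $U$.

Fix the source and a finite set $\cZ$. Let $\cK_t$ consist of the triples $(r_A,r_B,p_{XYZ})$ for which some $t$-message $V$ and some map $g$ into $\cZ$ satisfy
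\[
I_A(V)\le r_A,\qquad I_B(V)\le r_B,\qquad (X,Y,g(V))\sim p_{XYZ}.
\]
This set is convex by time-sharing. Apply Carath\'eodory's theorem at each node of the protocol tree, as in \cite[Appendix~A]{MI}, preserving the two rates and the law of $(X,Y,g(V))$. This bounds the message alphabets in terms of $|\cX|,|\cY|,|\cZ|$. Hence $\cK_t$ is the sum of a compact set and the nonnegative quadrant in $(r_A,r_B)$, and is closed.

\section{Rate region}\label{sec:main}

\subsection{Distance to the infinite-message region}

\begin{theorem}\label{thm:main}
For all $m\ge2$ and $t\ge3$,
\[
c\log\Big(1+\frac mt\Big)\ \le\ \Delta(m,t)\ \le\ C\log\Big(1+\frac mt\Big).
\]
\end{theorem}

The upper bound, which also holds for $m=1$, is proved in Section~\ref{sec:upper}. The lower bound is proved in Section~\ref{sec:examples}.

\begin{corollary}\label{cor:region}
In every lossless or rate-distortion problem and for every $t\ge3$, raising $R_{BA}$ by $C\log(1+|\cY|/t)$ maps $\cS_\infty$ into $\cS_t$. For $t\ge4$,
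\[
0\le R^A_{sum,t}-R_{sum,\infty}\le 2C\log\Big(1+\frac{\min\{|\cX|,|\cY|\}}{t}\Big).
\]
\end{corollary}

\emph{Proof:} Combine Theorem~\ref{thm:main}, Fact~\ref{fact}, and the closedness of $\cS_t$. For the bound in terms of $|\cX|$, exchange the locations and let the first message be constant. \QEDbox

\begin{corollary}\label{cor:ic}
Let $\mathrm{IC}^t_\mu(f)$ be the infimum of $I_A+I_B$ under $\mu$ over $t$-message protocols whose transcript determines $f(x,y)$ on every input pair, including pairs outside the support of $\mu$. Let $\mathrm{IC}_\mu(f)=\inf_t\mathrm{IC}^t_\mu(f)$. Then $\mathrm{IC}^t_\mu(f)-\mathrm{IC}_\mu(f)$ obeys the bound of Corollary~\ref{cor:region}.
\end{corollary}

\emph{Proof:} Fix a protocol $U$ that is correct on all inputs, and full-support pmfs $\mu_j\to\mu$. Theorem~\ref{thm:main} gives a simulation under each $\mu_j$, with alphabets bounded independently of $j$. Pass to a subsequence with a common map $g$ and convergent kernels. In the limit, $g(V)$ has the same conditional law as $U$ for every $(x,y)$. The rate bounds pass to the limit by continuity. \QEDbox

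\begin{theorem}\label{thm:sharp}
Let $m\ge2$ and $t\ge3$. Each of the following exists, with independent sources.
\begin{enumerate}
\item[(i)] A rate-distortion problem with $|\cY|\le m$, and a point of $\cS_\infty$ that lies outside $\cS_t$ even after $R_{BA}$ is raised by $c\log(1+m/t)$.
\item[(ii)] A lossless problem with $|\cY|=m$ and $R^A_{sum,t}-R_{sum,\infty}\ge\frac1{12}\log(m/t)-C_1$.
\item[(iii)] A rate-distortion problem with $|\cY|=4$, and distortion levels at which $R^A_{sum,t}-R_{sum,\infty}\ge c/t$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the upper bound}\label{sec:upper}

We work with the supporting hyperplanes of $\cK_t$. For a nonnegative matrix $q$ indexed by $\cX\times\cY$, let $|q|$ be its total mass and $q_y$ the mass of column $y$. For nonnegative vectors $a$ and $b$, let $aqb$ have entries $a(x)q(x,y)b(y)$. All functions of $q$ below are positively homogeneous of degree one. Such a function $F$ is \emph{row-concave} if every map $a\mapsto F(aq)$ is concave, and \emph{column-concave} if every map $b\mapsto F(qb)$ is concave.

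Fix $\alpha\ge0$ and a real function $d(x,y,z)$. With entropies evaluated under $q/|q|$, put
\[
\Phi(q)=|q|\,[\alpha H(X|Y)+H(Y|X)],\qquad
\tau_0(q)=\Phi(q)-\min_{z\in\cZ}\sum_{x,y}q(x,y)d(x,y,z).
\]
Following \cite{MI2}, define for $k\ge0$
\[
\sigma_k(q)=\sup\sum_i\tau_k(a_iq),\qquad \tau_{k+1}(q)=\sup\sum_i\sigma_k(qb_i).
\]
The suprema are over finite families of nonnegative vectors that sum to the all-ones vector. Thus $\sigma_k$ is the least row-concave majorant of $\tau_k$, and $\tau_{k+1}$ is the least column-concave majorant of $\sigma_k$. These functions increase to a limit $\sigma_\infty$. They are bounded in absolute value by a constant times $|q|$. They are Borel, being suprema of continuous functions. Each message splits rows or columns, so for a pmf $q$,
\begin{equation}\label{eq:dual}
\Phi(q)-\sigma_k(q)=\inf_{V,g}\big[\alpha I_A(V)+I_B(V)+\E d(X,Y,g(V))\big],
\end{equation}
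where $V$ ranges over protocols with $2k+1$ messages.

For fixed kernels, $I_A(V)=H(V|Y)-H(V|X,Y)$ is concave in $q$, and so is $I_B(V)$. Hence $\Phi-\sigma_k$ is concave for $k\le\infty$. We draw two consequences.

First, let $\xi$ be a nonnegative random vector with $\E\xi_y=1$ for all $y$. The first term of $\Phi(qb)$ is linear in $b$. The second term of $\Phi(q)$ equals $-\sum q(x,y)\log q(x,y)+\sum_xs_x\log s_x$, where $s_x$ are the row sums. By convexity of $s\log s$,
\[
\Phi(q)-\E\Phi(q\xi)\le\sum_yq_y\E[\xi_y\log\xi_y]\le\sum_yq_y\Var\xi_y .
\]
Jensen's inequality for $\Phi-\sigma_k$ now gives
\begin{equation}\label{eq:noise}
\sigma_k(q)\le\E\sigma_k(q\xi)+\sum_yq_y\Var\xi_y .
\end{equation}

Second, for a partition of the columns into $r$ sets $S$, we have $\Phi(q)-\sum_S\Phi(q1_S)\le|q|\log r$. Since $\Phi-\sigma_\infty$ is superadditive,
\begin{equation}\label{eq:partition}
\sigma_\infty(q)\le\sum_S\sigma_\infty(q1_S)+|q|\log r .
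\end{equation}

The main step is the following lemma, proved in Appendix~\ref{app:stability}. It says that a function which is concave in the rows and nearly concave in the columns is close to one which is concave in both.

\begin{lemma}\label{lem:stability}
Let $0<\delta\le1$. Let $F,G$ be homogeneous Borel functions with $|F(q)|\le M|q|$ for some $M$. Suppose that $F$ is row-concave and satisfies \eqref{eq:noise} in place of $\sigma_k$, that $G$ is column-concave, and that $0\le G(q)-F(q)\le\delta|q|$. Then there is a homogeneous function $W$, both row-concave and column-concave, with
\[
F(q)\le W(q)\le G(q)+42\sqrt\delta\sum_y\sqrt{q_y|q|}.
\]
\end{lemma}

Informally, $B$ blurs the posterior of $Y$ in advance, at a small cost in rate. A weakly informative message then changes the law of the blurred posterior only to second order, so it rarely needs to be sent.

Let $e_k(m)$ be the supremum of $(\sigma_\infty(q)-\sigma_k(q))/|q|$ over all $q\ne0$ with at most $m$ nonzero columns.

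\begin{proposition}\label{prop:gap}
For all $k\ge1$, $e_k(m)\le C'\log(1+m/k)$, where $C'$ does not depend on $\alpha$ or $d$.
\end{proposition}

\emph{Proof:} On matrices with one nonzero column, splitting columns only rescales. Hence $e_0(1)=0$. By \eqref{eq:partition} and the inequality $\sum_S\sigma_k(q1_S)\le\sigma_{k+1}(q)$,
\begin{equation}\label{eq:hash}
e_{k+1}(m)\le\log\lceil m/j\rceil+e_k(j)\qquad(k\ge0,\ j\ge1).
\end{equation}
In particular $e_1(m)\le\log m$.

Restrict attention to matrices supported on a fixed set of $m$ columns, and put
\[
F=\frac1k\sum_{j=k}^{2k-1}\sigma_j,\qquad G=\frac1k\sum_{j=k}^{2k-1}\tau_{j+1},\qquad\delta=\frac{e_k(m)}k .
\]
Since $\sigma_j\le\tau_{j+1}\le\sigma_{j+1}$, we have $G\le\sigma_{2k}$ and $0\le G-F\le(\sigma_{2k}-\sigma_k)/k\le\delta|q|$. If $0<\delta\le1$, take $W$ from Lemma~\ref{lem:stability}. It majorizes $\tau_0$ and is concave in both senses, so it majorizes $\sigma_\infty$. By the Cauchy--Schwarz inequality,
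\[
e_{2k}(m)\le42\sqrt{m\,e_k(m)/k}.
\]
This is also true if $\delta=0$, and if $\delta>1$ it follows from $e_{2k}(m)\le\log m$.

Thus $x_k=k\,e_k(m)/m$ satisfies $x_1\le1$ and $x_{2k}\le84\sqrt{x_k}$. So $x_k\le84^2$ when $k$ is a power of two, and by monotonicity
\[
e_k(m)\le 2\cdot84^2\,m/k\qquad\text{for all }k\ge1 .
\]
This proves the proposition for $k\ge m$. For $2\le k<m$, inequality \eqref{eq:hash} gives $e_k(m)\le\log\lceil m/(k-1)\rceil+2\cdot84^2$, which suffices. The case $k=1$ was treated above. \QEDbox

Now fix a protocol $U$ and let $\cZ$ be its set of transcripts. Put $k=\lfloor(t-1)/2\rfloor\ge t/4$ and $\Delta=C'\log(1+m/k)$. Suppose that $(I_A(U),I_B(U)+\Delta,p_{XYU})\notin\cK_{2k+1}$. Then some linear functional
\[
\alpha r_A+\beta r_B+\E d(X,Y,Z),\qquad \alpha,\beta\ge0,
\]
is strictly smaller at this triple than its minimum over $\cK_{2k+1}$. This persists if $\beta$ is raised slightly, so after scaling we may take $\beta=1$. By \eqref{eq:dual}, the minimum is $\Phi(p_{XY})-\sigma_k(p_{XY})$, while the value at the triple is at least $\Phi(p_{XY})-\sigma_\infty(p_{XY})+\Delta$. This contradicts Proposition~\ref{prop:gap}. The triple therefore belongs to $\cK_{2k+1}$, which proves the upper bound with $C=4C'$. \QEDbox

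\section{Examples}\label{sec:examples}

In all three examples $X$ and $Y$ are independent. They are then conditionally independent given every partial transcript $V^i$. The posterior of $X$ changes only at odd $i$, and the posterior $b_i$ of $Y$ changes only at even $i$. Moreover $I_A(V)=I(X;V)$ and $I_B(V)=I(Y;V)$. If $V$ simulates $U$, we identify $U$ with $g(V)$. The two excess rates are then $I(X;V|U)$ and $I(Y;V|U)$. Propositions~\ref{prop:A}--\ref{prop:C} are proved in Appendix~\ref{app:examples}.

\subsection{Lossless computation can lose $\Omega(\log(m/t))$ when $t\ll m$}

Let $X$ be uniform on $\{0,1\}^m$ and $Y$ uniform on $[m]$. Let $f_A=0$ and
\[
f_B(x,y)=\begin{cases}(x_1,\dots,x_y),&x_y=1,\\ x,&x_y=0.\end{cases}
\]
In the protocol $U$, location $A$ sends $X_1,X_2,\dots$ in order. After each $X_j=1$, location $B$ says whether $Y=j$, and the protocol ends if so. When $X_Y=0$, location $A$ learns nothing else about $Y$.

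\begin{proposition}\label{prop:A}
Every $t$-message protocol $V$ with $H(f_B(X,Y)|Y,V)=0$ satisfies
\[
I_A(V)+I_B(V)\ge I_A(U)+I_B(U)+\tfrac1{12}\log(m/t)-C_1 .
\]
\end{proposition}

\subsection{The loss can be $\Omega(m/t)$ when $t\ge m$}

Here $A$ asks for weak evidence about one coordinate of $Y$ at a time. Each question depends on the previous answers, and the questioning stops at an unpredictable moment. Put
\[
\ell=\lfloor m/2\rfloor,\qquad L=16t,\qquad p=1/L,\qquad h=\sqrt{\ell/(16L)}\le1/4 .
\]
Let $Y=(J,S)$ be uniform on $[\ell]\times\{\pm1\}$. The source $X$ consists of independent \emph{labels} $X_s$, one for each string $s$ of $1$ to $L+1$ signs. For strings of length at most $L$, the label is ``stop'' with probability $p$ and is otherwise uniform on $[\ell]$. For strings of length $L+1$ it is always ``stop''.

The protocol $U$ maintains the string $s$ of signs sent by $B$ and a vector $u\in\mathbb R^\ell$, initially zero. First $B$ sends a fair sign. After each sign, $A$ sends $X_s$, and the protocol ends if this is ``stop''. A label $j$ is \emph{active} if currently $|u_j|\le1/2$. After an inactive label, $B$ sends a fair sign. After an active label $j$, location $B$ sends the sign $\varepsilon$ with probability
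\[
\frac12\Big(1+1\{J=j\}\,\frac{\varepsilon hS}{1+u_jS}\Big),
\]
and $u_j$ is replaced by $u_j+\varepsilon h$. Throughout, $|u_j|\le3/4$. By Bayes' rule each sign is fair given the past transcript, and the posterior of $Y$ is $z(j,\pm1)=(1\pm u_j)/(2\ell)$.

\begin{proposition}\label{prop:B}
Let $t\ge m\ge2$. Every $t$-message simulation $V$ of $U$ with $I_A(V)=I_A(U)$ satisfies $I_B(V)-I_B(U)\ge cm/t$.
\end{proposition}

A simulation with $t$ messages is also one with $\max\{t,m\}$ messages. So Proposition~\ref{prop:B} gives $\Delta(m,t)\ge c\min\{1,m/t\}$ for all $t\ge3$. Proposition~\ref{prop:A} gives $\Delta(m,t)\ge\frac1{12}\log(m/t)-C_1$. Together they prove the lower bound in Theorem~\ref{thm:main}.

\subsection{The sum of the rates can lose $\Omega(1/t)$ when $m=4$}

The next example allows both rates to increase. Put $L=32t$, $p=1/L$, $R=\lceil4\sqrt L\rceil$, and $h=1/(16R)$. A \emph{site} is a point $s\in\mathbb Z^3$ with $\|s\|_\infty\le R$. To it we attach the positive pmf
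\[
z_s=\tfrac14(1,1,1,1)+h\,(s_1,s_2,s_3,-s_1-s_2-s_3).
\]
Let $Y$ be uniform on $[4]$, and let $X$ consist of independent Bernoulli$(p)$ variables $X_s$, one for each site.

The protocol $U$ starts at the origin. At the current site $s$, location $A$ sends $X_s$. If $X_s=1$, the protocol ends and $s$ is \emph{found}. It also ends if $\|s\|_\infty=R$ or if $L-1$ steps have been taken. Otherwise $B$ moves to a neighbor $s'$ with probability $z_{s'}(Y)/(6z_s(Y))$. The position is then a simple random walk, and the posterior of $Y$ at $s$ is $z_s$.

\begin{proposition}\label{prop:C}
Every $t$-message simulation $V$ of $U$ satisfies $I_A(V)+I_B(V)\ge I_A(U)+I_B(U)+c/t$.
\end{proposition}

\subsection{Lower bounds for simulation carry over to rate-distortion problems}

\begin{lemma}\label{lem:transfer}
Let $X,Y$ be independent, $U$ a protocol, $t\ge3$, and $\Delta>0$.
\begin{enumerate}
\item[(i)] Suppose that every $t$-message simulation with $I_A(V)=I_A(U)$ has $I_B(V)>I_B(U)+\Delta$. Then some rate-distortion problem has a point of $\cS_\infty$ that lies outside $\cS_t$ after $R_{BA}$ is raised by $\Delta$.
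\item[(ii)] Suppose that every $t$-message simulation has $I_A(V)+I_B(V)>I_A(U)+I_B(U)+\Delta$. Then some rate-distortion problem has $R^A_{sum,t}>R_{sum,\infty}+\Delta$ at some distortion levels.
\end{enumerate}
In both cases the problem has independent sources and the same $Y$.
\end{lemma}

The proof is in Appendix~\ref{app:transfer}. Part (i) of the lemma, applied to the first two examples, proves Theorem~\ref{thm:sharp}(i). Proposition~\ref{prop:A} and Fact~\ref{fact} prove Theorem~\ref{thm:sharp}(ii). Part (ii) of the lemma and Proposition~\ref{prop:C} prove Theorem~\ref{thm:sharp}(iii).

\section{Concluding remarks}

The worst-case cost of allowing only $t$ messages is of order $\log(1+m/t)$, both for exact simulation and for the directed rate-distortion region. Finer questions remain open. For a fixed source and fixed functions, the gap is now known to be $O(t^{-1})$, while the AND function has a gap of order $t^{-2}$ \cite{BGPW}. We do not know which exponent is correct. For lossless problems, our matching lower bound covers only $t\le cm$. For the sum-rate-distortion function with $t\ge m\ge4$, our bounds are $\Omega(1/t)$ and $O(m/t)$. These agree in $t$ but not in $m$.

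\appendices

\section{Proof of Lemma~\ref{lem:stability}}\label{app:stability}

Let $N(\nu)$, $\nu\ge0$, be a unit-rate Poisson process. Let $Z(\nu)$ be the sum of the first $N(\nu)$ terms of an independent iid sequence of mean-one exponential variables. Then
\[
\E Z(\nu)=\nu,\quad\Var Z(\nu)=2\nu,\quad\PP(Z(\nu)>0)\le\nu,\quad\E[Z(\nu/2)\mid Z(\nu)]=Z(\nu)/2 .
\]
Take an independent copy for each column. For a vector $\nu$ with entries in $\{2^j:j\in\mathbb Z\}$, let $N_y,Z_y$ be the values of the $y$-th copy at $\nu_y$, and put $\xi_y=Z_y/\nu_y$. Let $\Gamma=G-F$ and $F_\nu(q)=\E F(q\xi)$, and define $G_\nu,\Gamma_\nu$ in the same way. Set
\[
W_\nu(q)=F_\nu(q)+\sum_y\Big(\frac{2q_y}{\nu_y}+4\delta\nu_y|q|+36\sqrt{\delta q_y|q|}\Big),\qquad W=\inf_\nu W_\nu .
\]

\emph{Bounds and row-concavity:} Since $\Var\xi_y=2/\nu_y$, inequality \eqref{eq:noise} gives $W\ge F$. By Jensen's inequality, $F_\nu\le G_\nu\le G$. For $q_y>0$, choose $\nu_y$ within a factor $\sqrt2$ of $\sqrt{q_y/(2\delta|q|)}$. Then
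\[
2q_y/\nu_y+4\delta\nu_y|q|\le6\sqrt{\delta q_y|q|}.
\]
For $q_y=0$, let $\nu_y\to0$. This proves the upper bound on $W$. Each $W_\nu$ is row-concave, and hence so is $W$.

It remains to prove column-concavity. A zero column affects $W_\nu$ only through the term $4\delta\nu_y|q|$, whose infimum is zero. Such columns can therefore be deleted.

\emph{Minimizers:} Suppose that all $q_y>0$. The added terms in $W_\nu$ tend to infinity when any $\nu_y$ tends to $0$ or $\infty$, while $F_\nu$ is bounded. So the infimum is attained, and near $q$ it is a minimum over finitely many $\nu$. We claim that if $|q|=1$, then every minimizer satisfies
\begin{equation}\label{eq:nu}
\nu_y\le q_y+\sqrt{2q_y/\delta}\qquad\text{for all }y .
\end{equation}
Obtain $\nu'$ from $\nu$ by halving $\nu_y$, and let $\xi'$ be the corresponding vector built from the same processes. Since $\E[\xi'|\xi]=\xi$, we have $G_{\nu'}\le G_\nu$. On the event $Z_y=0$ we have $\xi'=\xi$. Since $0\le\Gamma(q)\le\delta|q|$,
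\[
\Gamma_\nu(q)-\Gamma_{\nu'}(q)\le\delta\,\E\big[|q\xi|\,1\{Z_y>0\}\big]\le\delta(\nu_y+q_y).
\]
Minimality therefore gives
\[
0\le W_{\nu'}(q)-W_\nu(q)\le\delta(\nu_y+q_y)+2q_y/\nu_y-2\delta\nu_y .
\]
Thus $\nu_y^2\le q_y\nu_y+2q_y/\delta$, which implies \eqref{eq:nu}.

\emph{Concavity for positive scalings:} Given $N_y\ge1$, the variable $Z_y$ has a gamma density. Changing its scale shows that, for a positive vector $b$,
\begin{equation}\label{eq:lr}
\Gamma_\nu(qb)=\E\Big[\Gamma(q\xi)\prod_yb_y^{-N_y}e^{Z_y(1-1/b_y)}\Big].
\end{equation}
The variables $N_y,Z_y$ have exponential moments. So this is smooth near $b=1$ and can be differentiated under the expectation. The function $b\mapsto G_\nu(qb)$ is concave. It follows that each $W_\nu(qb)$ is continuous for positive $b$, and so is $W(qb)$.

Let $|q|=1$, let $\nu$ be a minimizer at $q$, and take $b=1+s\eta$ with $\eta\ne0$ and $\sum_yq_y\eta_y=0$. The second derivative at $s=0$ of the product in \eqref{eq:lr} is
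\[
\Big(\sum_y\eta_y(Z_y-N_y)\Big)^2+\sum_y\eta_y^2(N_y-2Z_y)\ \ge\ -2\sum_y\eta_y^2Z_y .
\]
We have $\E[|q\xi|Z_y]=\nu_y+2q_y$. Using $0\le\Gamma(q)\le\delta|q|$, then \eqref{eq:nu} and $\delta q_y\le1$, we obtain
\[
-\frac{d^2}{ds^2}\Gamma_\nu(qb)\Big|_{s=0}\le2\delta\sum_y\eta_y^2(\nu_y+2q_y)\le2(3+\sqrt2)\sum_y\eta_y^2\sqrt{\delta q_y}.
\]
The square-root terms of $W_\nu(qb)$ have second derivative $-9\sum_y\eta_y^2\sqrt{\delta q_y}$, and $9>2(3+\sqrt2)$. The remaining terms are $G_\nu$, which is concave, and linear terms. Hence $s\mapsto W_\nu(qb)$ is concave near $0$. It touches $W(qb)$ from above at $s=0$.

A continuous function on an interval that is touched from above at each point by a locally concave function is concave. Indeed, otherwise its difference from some chord would have a negative interior minimum. At the leftmost such minimum, the midpoint inequality inherited from the touching function would fail. Applying this along each segment of constant mass, and using homogeneity, shows that $b\mapsto W(qb)$ is concave on the open orthant.

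\emph{Scalings with zero entries:} Let $b\ne0$ be nonnegative with zero set $O$, and put $b^\gamma=b+\gamma1_O$. Let $\nu=\nu(\gamma)$ be a minimizer at $qb^\gamma$. By \eqref{eq:nu}, $\nu_y\to0$ for each $y\in O$ as $\gamma\to0$. The matrices $qb^\gamma\xi$ and $qb\xi$ agree unless $Z_y>0$ for some $y\in O$. Therefore
\[
|F_\nu(qb^\gamma)-F_\nu(qb)|\le2M\Big(|qb|\sum_{y\in O}\nu_y+\gamma|q|\Big)\longrightarrow0 .
\]
The other terms of $W_\nu$ are nondecreasing in $b$. Hence $\liminf_{\gamma\to0}W(qb^\gamma)\ge W(qb)$.

Given nonzero $b,b'\ge0$, delete the columns on which both vanish. Let $\gamma\to0$ in
\[
W(q(b^\gamma+b'^\gamma))\ge W(qb^\gamma)+W(qb'^\gamma),
\]
using continuity at the positive vector $b+b'$. This gives $W(q(b+b'))\ge W(qb)+W(qb')$, which by homogeneity is column-concavity. \QEDbox

\section{Proofs of Propositions~\ref{prop:A}--\ref{prop:C}}\label{app:examples}

\noindent\emph{Proof of Proposition~\ref{prop:A}:} Let $F=f_B(X,Y)$ and $w=I(X;V|Y,F)$. For any protocol that lets $B$ compute $F$,
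\begin{equation}\label{eq:sumA}
I_A(V)+I_B(V)=H(F|Y)+w+\log m-H(Y|X,V).
\end{equation}
For $U$ we have $w=0$. If $K$ is the number of zeros of $X$, then $H(Y|X,U)=\E[(K/m)\log K]\ge\frac12\log(m/2)$. We bound $H(Y|X,V)$ from above when $V$ has $t$ messages.

Put $\pi_i(j)=\PP(X_j=1|V^i,X^{j-1})$. Conditioning also on $Y$ does not change this probability. So for each $j$ it is a martingale with respect to $\sigma(V^i,X^{j-1},Y)$. It starts at $1/2$ and moves only at odd $i$. Let $T_j$ be the first $i\le t$ with $\pi_i(j)\notin[1/4,3/4]$, or $\infty$ if there is none. Let $N$ be the number of $j>Y$ with $T_j\le t$. The chain rule, optional stopping, and $\kl(\frac34\|\frac12)\ge\frac18$ give
\begin{equation}\label{eq:w}
w=\sum_j\E\big[1\{j>Y,X_Y=1\}\,\kl(\pi_t(j)\|\tfrac12)\big]\ge\tfrac18\E[N1\{X_Y=1\}].
\end{equation}
Since $(V,Y)$ determines $X_Y$, we have $T_Y\le t$ almost surely.

Put $L=\lceil64(w+1)\rceil$ and $\theta=1/(8tL)$. By \eqref{eq:w}, $\PP(X_Y=1,N\ge L)\le1/8$. Let $\mathcal G_i$ consist of the $L$ largest elements of $\{j:T_j\le i\}$, or of all of them if there are fewer. This set is a function of $(X,V^i)$, given which $Y$ has law $b_i$. Hence
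\[
\PP\big(Y\in\mathcal G_i\text{ and }b_i(Y)<\theta\text{ for some }1\le i\le t\big)\le tL\theta=1/8 .
\]
If $N<L$, then $Y\in\mathcal G_{T_Y}$. Also $b_{T_Y}=b_{T_Y-1}$, because $T_Y$ is odd. Let $T_*$ be the first $i$ with $b_i(Y)\ge\theta$. We conclude that $\PP(X_Y=1,\ T_*<T_Y)\ge1/4$.

Given $Y$, the event $T_*<T_Y$ is determined at time $T_*$ by the transcript and $X^{Y-1}$. On this event $\pi_{T_*}(Y)\le3/4$. It follows that $\PP(X_Y=0,\ T_*<T_Y)\ge1/12$. Let $\mathcal B=\{y:\max_ib_i(y)\ge\theta\}$. Then the event $\mathcal E=\{X_Y=0,\ Y\in\mathcal B\}$ has probability $P\ge1/12$. By Doob's maximal inequality, $\E|\mathcal B|\le1/\theta$.

To describe $Y$ given $(X,V)$, first say whether $X_Y=1$, or $\mathcal E$ holds, or neither.
\begin{itemize}
\item If $X_Y=1$, then $N$ determines $Y$. By \eqref{eq:w}, $H(N|X_Y=1)\le1+\log(1+16w)$.
\item On $\mathcal E$, specify $Y$ within $\mathcal B$. By Jensen's inequality, $\E[1_{\mathcal E}\log|\mathcal B|]\le P\log(1/(\theta P))\le P\log(1/\theta)+1$.
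\item The remaining case has probability $1/2-P$ and costs at most $\log m$.
\end{itemize}
If $m\theta\ge1$, these estimates give
\[
H(Y|X,V)\le\tfrac12\log m-\tfrac1{12}\log(m\theta)+\tfrac12\log(1+16w)+3 .
\]
If $m\theta<1$, the same bound follows by merging the last two cases. By \eqref{eq:sumA}, the excess sum-rate of $V$ is at least
\[
\tfrac1{12}\log(m/t)+\big[w-\tfrac1{12}\log(8L)-\tfrac12\log(1+16w)-4\big].
\]
The bracket is bounded below uniformly in $w\ge0$. \QEDbox

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:B}:} Let $N$ be the number of active labels sent in $U$. For $k\le L$, the first $k$ labels contain no ``stop'' with probability $(1-p)^k\ge1/4$. Given this, they are uniform and the signs are fair. So the coordinate named by the $k$-th label has second moment at most $h^2L/\ell=1/16$, and the label is active with probability at least $3/4$. Therefore $\E N\ge3L/16=3t$.

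\emph{A potential on the tree of $U$.} A \emph{node} is the empty transcript (the root) or a partial transcript ending with a label. The leaves end with ``stop''. For a non-leaf $v$ and a sign $\varepsilon$, the children $(v,\varepsilon,x)$ are indexed by the possible next labels $x$, whose probabilities we denote by $P(x)$. Let $N_v$ count the active labels in $v$. Put
\[
\varphi(w)=\frac{w^2}{2+|w|},\quad\kappa=\varphi(h/2),\quad\psi(w)=\min\{\varphi(w-h),\varphi(w+h),\kappa\},\quad\lambda=\frac p6 .
\]
The function $\varphi$ is even and convex, and $\varphi+\psi\ge\kappa$.

For a pmf $b$ on $\cY$ and the vector $u$ at $v$, let
\[
w_j=\ell\,(b(j,1)-b(j,-1))-u_j,\qquad Q=\sum_j\varphi(w_j).
\]
Let $z_v$ be the posterior of $Y$ at $v$. Apply the inequality $r\log(r/r_0)-r+r_0\ge(r-r_0)^2/(2\max\{r,r_0\})$ to the entries of $2\ell b$ and $2\ell z_v$. The latter are at most $2$, so convexity of $\varphi$ gives
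\begin{equation}\label{eq:klphi}
\KL(b\|z_v)\ge Q/(2\ell).
\end{equation}
Define
\[
\begin{array}{ll}
F_v(b)=G_v(b)=Q/(2\ell)-\lambda\kappa N_v,&\text{if $v$ is a leaf},\\[2pt]
G_v(b)=\lambda(Q-\varphi(w_j)-\kappa N_v),\quad F_v(b)=G_v(b)+\lambda\psi(w_j),&\text{if $v$ ends with an active label $j$},\\[2pt]
F_v(b)=G_v(b)=\lambda(Q-\kappa N_v),&\text{otherwise}.
\end{array}
\]
Each $G_v$ is convex, and $0\le F_v-G_v\le\lambda\kappa$. We claim that for every non-leaf $v$ and each sign $\varepsilon$,
\begin{equation}\label{eq:sub}
F_v(b)\le\sum_xP(x)F_{(v,\varepsilon,x)}(b).
\end{equation}
Let $w'$ and $Q'$ be computed after the sign $\varepsilon$. The left side is at most $\lambda(Q'-\kappa N_v)$. Since $\psi-\kappa\ge-\varphi$, the child with label $j$ has value at least $\lambda(Q'-2\varphi(w'_j)-\kappa N_v)$. The child labeled ``stop'' has value $Q'/(2\ell)-\lambda\kappa N_v$. So \eqref{eq:sub} follows from
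\[
(1-p)\lambda(1-2/\ell)+p/(2\ell)\ge\lambda,
\]
which holds because $p\le1/\ell$. At the last level it follows from $1/(2\ell)\ge\lambda$.

\emph{Extension to mixtures.} Let $\mu_v$ be the density, relative to the prior, of the law of $X$ given the labels in $v$. For each $\varepsilon$ we have $\mu_v=\sum_xP(x)\mu_{(v,\varepsilon,x)}$. Consider a density $\mu=\sum_v\omega_v\mu_v$ with $\omega\ge0$. Call $\omega$ \emph{reduced} if, for every non-leaf $v$ and each $\varepsilon$, some child $(v,\varepsilon,x)$ has weight zero.

Any representation can be reduced by working upward from the leaves. At $(v,\varepsilon)$, remove $\theta P(x)$ from each child and add $\theta$ to $v$, with $\theta$ as large as possible. By \eqref{eq:sub}, this does not increase $\sum_v\omega_vF_v(b)$ for any $b$.

The reduced representation is unique, and its root weight is $\min\mu$. We prove this for every subtree, without normalization, by induction on its height. The assertion is trivial for a leaf. Otherwise write
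\[
\mu=\omega_{\rm root}+g_+(X^+)+g_-(X^-),
\]
where $X^\varepsilon$ is the collection of labels in the branch of the sign $\varepsilon$, and $g_\varepsilon$ is the contribution of the nodes in that branch. When the first label of this branch is $x$, the function $g_\varepsilon$ is $1/P(x)$ times a reduced combination on the subtree of the child $(\varepsilon,x)$. By induction, its minimum there is that child's weight divided by $P(x)$. One of these weights vanishes, so $\min g_\varepsilon=0$. The collections $X^+$ and $X^-$ vary independently. Hence $\omega_{\rm root}=\min\mu$, and $\mu$ determines $g_+$ and $g_-$. By induction it determines all the remaining weights.

Let $\omega(\mu)$ be the reduced representation, and put
\[
\Psi(\mu,b)=\sum_v\omega_v(\mu)F_v(b),\qquad\Psi'(\mu,b)=\sum_v\omega_v(\mu)G_v(b).
\]
The function $\Psi$ is the minimum of $\sum_v\omega_vF_v(b)$ over all representations, so it is convex in $\mu$. The function $\Psi'$ is convex in $b$. The weights sum to one, so $0\le\Psi-\Psi'\le\lambda\kappa$.

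\emph{The simulation.} Let $\hat\mu_i$ be the density of $X$ given $V^i$. The hypothesis $I_A(V)=I_A(U)$ means that $\hat\mu_t=\mu_U$. Hence every $\hat\mu_i$ is a mixture of the $\mu_v$. A message from $A$ does not decrease $\E\Psi(\hat\mu_i,b_i)$. A message from $B$ does not decrease $\E\Psi'(\hat\mu_i,b_i)$, so it decreases $\E\Psi(\hat\mu_i,b_i)$ by at most $\lambda\kappa$. Initially $\Psi=0$. By \eqref{eq:klphi},
\[
-\lambda\kappa t\le\E\Psi(\mu_U,b_t)\le\E F_U(b_t)\le\E\,\KL(b_t\|z_U)-\lambda\kappa\,\E N .
\]
Therefore
\[
I(Y;V|U)=\E\,\KL(b_t\|z_U)\ge2\lambda\kappa t=\frac{\kappa}{48}\ge\frac{h^2}{432}=\frac{\ell}{110592\,t}.
\]
\QEDbox

\medskip
\noindent\emph{Proof of Proposition~\ref{prop:C}:} Simple random walk on $\mathbb Z^3$ never returns to its starting point with probability greater than $1/2$ \cite{Spitzer}. Counting last visits shows that its first $L$ positions contain at least $L/2$ distinct points on average. By Doob's inequality, they reach $\|s\|_\infty=R$ with probability at most $L/R^2\le1/16$. Since $1-(1-p)^r\ge(1-1/e)r/L$ for $0\le r\le L$,
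\[
\PP(\text{some site is found})\ge(1-1/e)(1/2-1/16)>1/4 .
\]

Let $\epsilon=I(X;V|U)+I(Y;V|U)$ and $a_i(s)=\PP(X_s=1|V^i)$. Put
\[
M_i(s)=(a_i(s)-2p)^+\,\|b_i-z_s\|_2^2 .
\]
Each factor is a nonnegative convex function of a martingale, and only one factor moves at each step. So $M_i(s)$ is a submartingale.

Given $U$, the variables $X_s$ are independent. Their means are $0$ or $p$, except at a found site. Thus $I(X;V|U)$ is at least the expected sum of the divergences $\kl(a_t(s)\|\PP(X_s=1|U))$. Where the mean is $0$, we have $a_t(s)=0$. Where it is $p$, we use $(a-2p)^+\le\kl(a\|p)/\log2$ and $\|b_t-z_s\|_2^2\le2$. At a found site, Pinsker's inequality gives $M_t(s)\le\KL(b_t\|z_s)$, and $z_s$ is the law of $Y$ given $U$. Altogether,
\begin{equation}\label{eq:M}
\sum_s\E M_t(s)\le\frac2{\log2}I(X;V|U)+I(Y;V|U)\le3\epsilon .
\end{equation}

Let $T_s$ be the first $i$ with $a_i(s)>4p$. It is odd when finite, and a found site has $T_s\le t$. Hence
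\[
\frac14\le\sum_s\PP(T_s\le t,X_s=1)=\sum_s\E\big[a_{T_s}(s)1\{T_s\le t\}\big].
\]
Split this sum according to whether $\|b_{T_s}-z_s\|_2<h/2$.

For odd $i$, at most one site $s$ has $z_s$ within this distance of $b_i=b_{i-1}$, and that site is determined by $V^{i-1}$. Its contribution at time $i$ is at most
\[
\E[a_i(s)1\{T_s\ge i\}]=\E[a_{i-1}(s)1\{T_s\ge i\}]\le4p .
\]
These terms total at most $4pt=1/8$. In each remaining term, $a_{T_s}(s)\le8M_{T_s}(s)/h^2$. By optional stopping and \eqref{eq:M}, the remaining terms total at most $24\epsilon/h^2$. Therefore $\epsilon\ge h^2/192\ge c/t$. \QEDbox

\section{Proof of Lemma~\ref{lem:transfer}}\label{app:transfer}

Let $\cZ$ be the set of transcripts of $U$. In case (i), strictly separate $(I_A(U),I_B(U)+\Delta,p_{XYU})$ from $\cK_t$. In case (ii), do the same after replacing the two rate coordinates by their sum; the image of $\cK_t$ is still closed and convex. We obtain $\alpha,\beta\ge0$, a function $d$, and $\eta>0$ such that every $t$-message $V$ and every $g$ satisfy
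\begin{equation}\label{eq:sep}
\alpha I_A(V)+\beta I_B(V)+\E d(X,Y,g(V))\ge\alpha I_A(U)+\beta(I_B(U)+\Delta)+D+\eta,
\end{equation}
where $D=\E d(X,Y,U)$. In case (ii), $\alpha=\beta$. After a small increase of $\alpha$, and of $\beta$ in case (ii), we may assume $\alpha>0$. After adding a constant to $d$, we may assume $0\le d\le d_{\max}$.

The decoder at $B$ may use $Y$, whereas $g$ may not. We remove this difference by attaching a long password to each output. Choose $K$ so that $e^K$ is an integer and $\alpha K\ge d_{\max}+\eta$. Choose $\gamma\in(0,1/2)$ so that $\zeta=h_2(\gamma)+\gamma K$ satisfies $\alpha\zeta<\eta$. Put $\Lambda=(\alpha K+d_{\max})/\gamma$.

Location $A$ now observes $X'=(X,(P_z)_{z\in\cZ})$, where the $P_z$ are uniform on $[e^K]$ and independent of each other and of $(X,Y)$. Let $d_A=0$. Location $B$ outputs a pair $(z,\hat P)$, with distortion
\[
d_B=d(X,Y,z)+\Lambda\,1\{\hat P\ne P_z\}.
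\]
Running $U$ and then sending $P_U$ shows that $(I_A(U)+K,I_B(U),0,D)\in\cS_\infty$.

Take any $t$-message protocol $V$ and any decoder for the new problem. Since $X'$ and $Y$ are conditionally independent given each partial transcript, $V$ is also a protocol for $(X,Y)$. It has the same rate $I_B$ in both problems, and
\[
I(X';V)\ge I(X;V)+\sum_zI(P_z;V).
\]
Call $z$ \emph{readable} at a transcript $v$ if some value of $P_z$ has posterior probability at least $1-\gamma$. By Fano's inequality, the posterior of such a $P_z$ has relative entropy at least $K-\zeta$ from its prior. Any output whose $z$ is not readable has conditional distortion at least $\Lambda\gamma$, whatever the value of $Y$. We claim that for each $v$,
\[
\alpha\sum_z\KL(p_{P_z|V=v}\|p_{P_z})+\E[d_B|V=v]\ge\alpha(K-\zeta)+\min_z\E[d(X,Y,z)|V=v].
\]
If no $z$ is readable, this follows from $\Lambda\gamma=\alpha K+d_{\max}$. If exactly one is readable, then for each value of $Y$ the conditional distortion is at least the conditional mean of $d$ at that $z$. If two or more are readable, it follows from $\alpha(K-\zeta)\ge d_{\max}$.

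Average over $v$, and apply \eqref{eq:sep} with the minimizing map $g$. By Fact~\ref{fact}, every point of $\cS_t$ satisfies
\[
\alpha R_{AB}+\beta R_{BA}+D_B>\alpha(I_A(U)+K)+\beta(I_B(U)+\Delta)+D .
\]
Taking $D_B=D$ proves both parts. \QEDbox

\end{document}
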